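\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[The Index of the Canonical Gerbe]{A Short Computation of the Index of the
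Canonical Gerbe of Symplectic and Orthogonal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stack of regularly stable parabolic symplectic or orthogonal bundles on a
curve is a $\mu_2$-gerbe over its coarse moduli space. We give a short proof of
the theorem of Biswas, Coskun and Dhillon on the index of this gerbe, by
restricting twisted sheaves to a single bundle with many automorphisms. The
argument also decides between the two values which their theorem leaves open in
the orthogonal case.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected smooth projective curve $X$ of genus $g\geq 2$ over an
algebraically closed field $k$ of characteristic zero, and let $G$ be $\Sp(2n)$
or $\SO(2n)$. A stable parabolic $G$-bundle on $X$ is \emph{regularly stable} if
$\pm1$ are its only automorphisms. For a fixed parabolic type, the stack of these
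bundles is a $\mu_2$-gerbe
\[
\Bun^{\rm rs}_G\longrightarrow M^{\rm rs}_G
\]
over its coarse moduli space, called the canonical gerbe.

Let $\epsilon$ be the greatest common divisor of the rank, the degree and the
parabolic multiplicities, and write $\epsilon=2^\alpha s$ with $s$ odd. Suppose
that $\epsilon$ is even, and that $\epsilon\geq4$ in the orthogonal case. Biswas,
Coskun and Dhillon \cite[Theorem 7.4]{BCD10} showed that the canonical gerbe has
index $2^\alpha$ if $G=\Sp(2n)$ or $s>1$, and index $2^{\alpha-1}$ or $2^\alpha$
otherwise. We prove in Theorem \ref{thm-main} that the index is $2^\alpha$ in
all these cases. The orthogonal moduli space can be disconnected, and the index
then depends on the component; see Definition \ref{def-index} and Remark
\ref{rem-components}.

The difficulty is the lower bound. In \cite{BCD10} it is obtained from an \'etale
slice at a bundle of the form $V\otimes k^\epsilon$. The field-valued points of
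the local model are described by algebras with involution, and suitable algebras
are then constructed in four separate cases. We keep the bundle
$V\otimes k^\epsilon$ and replace the rest by two observations. First, because
the stack of all parabolic $G$-bundles is smooth, the rank of a twisted sheaf is
an alternating sum of dimensions of representations of
$\Aut(V\otimes k^\epsilon)$ on which $-1$ acts as $-1$. Second, taking
determinants of weight spaces shows that these dimensions are divisible by
$2^\alpha$.

Both observations have antecedents. For line bundles, the first is the method by
which Biswas and Hoffmann \cite{BH09} obstruct Poincar\'e families. Merkurjev
\cite{Me96} used $K$-theory to identify the maximal index of a Tits algebra with
a greatest common divisor of dimensions of representations, and the divisibility
in the second observation is known from his computation of these numbers.
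Reichstein and Vistoli \cite[Lemma 2.4]{RV11} showed that, on a regular stack
which is generically a scheme, the index of a gerbe at any point divides its
generic index. Proposition \ref{prop-lower} amounts to a combination of their
lemma with Merkurjev's theorem. We prove both observations directly and use none
of these results.

Section \ref{sec-moduli} sets up the moduli stack and constructs
$V\otimes k^\epsilon$. Section \ref{sec-twisted} contains the upper bound and the
first observation, and Section \ref{sec-odd} contains the second. They are
combined in Section \ref{sec-main}. The appendix proves two standard facts about
the components of the stack.

\subsection{Conventions}
\begin{itemize}
\item If $G=\SO(2n)$, then $n\geq2$. We write $G(j)$ for $\Sp(j)$ or $\SO(j)$
according to the type of $G$.
\item The set $D=\{x_1,\dots,x_\ell\}\subset X$ of parabolic points may be empty.
\item Parabolic weights are rational, as in the construction of the moduli space
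used in \cite{BCD10}, and $N$ is an even common denominator for them.
\item Representations are algebraic and finite-dimensional. If a group contains
a distinguished element $-1$, a representation is \emph{odd} when that element
acts as $-\mathrm{Id}$.
\end{itemize}

\section{The Moduli Stack of Parabolic Bundles}\label{sec-moduli}

\subsection{Parabolic $G$-Bundles}

Let $\pi:\cX\to X$ be the stack of $N$-th roots of $D$. Parabolic vector bundles
on $X$ with weights in $\frac1N\mathbb Z$ are equivalent, as a tensor category,
to vector bundles on $\cX$ \cite{Bi97,Bo07}, and we identify the two. If $E$ is a
vector bundle on $\cX$, its underlying bundle is $\pi_*E$ and its parabolic
degree is $\deg E$. The multiplicities $m_i(w)$ of the weights $w\in[0,1)$ at
$x_i$ are the dimensions of the eigenspaces of $\mu_N$ on the fibre of $E$ at
$x_i$, normalized so that $\cO(wx_i)$ has weight $w$. We have
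$\deg E=\deg\pi_*E+\sum_{i,w}w\,m_i(w)$, so Riemann--Roch on $X$ gives
\begin{equation}\label{eq-rr}
\chi(E)=\chi(\pi_*E)\leq\deg E+(1-g)\rk E .
\end{equation}

A \emph{parabolic $G$-bundle} is a principal $G$-bundle on $\cX$. We view it as a
vector bundle $E$ of rank $2n$ with a nondegenerate alternating or symmetric
form, together with a compatible trivialization of $\det E$ in the symmetric
case. (If one prefers to omit the trivialization, the proofs below apply without
change to $\mathrm O(2n)$-bundles.)

Fix the multiplicities $m_i(w)$ of some parabolic $G$-bundle $E$; they constitute
the \emph{parabolic type}. Since $E\cong E^\vee$, we have $\deg E=0$ and
$m_i(w)=m_i(1-w)$ for $0<w<1$. Hence $d=\deg\pi_*E$ is given by
\begin{equation}\label{eq-d}
-d=\frac12\sum_i m_i(\tfrac12)+\sum_i\sum_{0<w<1/2}m_i(w).
\end{equation}
We put
\[
\epsilon=\gcd\bigl(d,\,2n,\,\{m_i(w)\}_{i,w}\bigr)=2^\alpha s,\qquad s\text{ odd}.
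\]

\subsection{The Moduli Stack}

For a linear algebraic group $P$, the stack $\cM_P$ of $P$-bundles on $\cX$ is
algebraic, quasi-separated and locally of finite type
\cite[Theorem 1.2]{HR19}. Coherent sheaves on $\cX$ have no $H^2$, so by
deformation theory $\cM_P$ is smooth, of dimension $-\chi(\ad E)$ at a point $E$.

Let $\Bun_G\subset\cM_G$ be the open and closed substack of bundles of the fixed
type, with no stability condition, and let $\cE$ be the universal vector bundle
on $\cX\times\Bun_G$. The connected components of $\Bun_G$ are irreducible, by
smoothness. The following facts are proved in the appendix.

\begin{prop}\label{prop-components}
The open substack $\Bun_G^{\rm rs}$ meets every component of $\Bun_G$. If
$G=\Sp(2n)$, then $\Bun_G$ is connected.
\end{prop}

Thus the components of $\Bun_G$ correspond bijectively to those of
$M_G^{\rm rs}$.

\begin{defn}\label{def-index}
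For a component $\cB$ of $\Bun_G$, let $\ind(\cB)$ be the index of the Brauer
class of the canonical gerbe over the function field of the corresponding
component of $M^{\rm rs}_G$. The \emph{index of the canonical gerbe} is the least
common multiple of the numbers $\ind(\cB)$.
\end{defn}

\subsection{A Bundle with Many Automorphisms}

The next statement is a variant of \cite[Proposition 2.4]{BCD10}. We need no
condition on the stability or the determinant of $V$.

\begin{prop}\label{prop-V}
There is a vector bundle $V$ on $\cX$ of rank $r=2n/\epsilon$, with
multiplicities $\nu_i(w)=m_i(w)/\epsilon$, which carries a nondegenerate
symmetric form.
\end{prop}

\begin{proof}
Put $e_i=\nu_i(\frac12)$. Dividing \eqref{eq-d} by $\epsilon$ shows that
$\sum e_i$ is even. So there is a line bundle $L$ on $X$ with
$L^{\otimes2}\cong\cO_X(-\sum e_ix_i)\subset\cO_X$. This gives a symmetric form
on $V_0=\cO_X^{\oplus(r-1)}\oplus L$, nondegenerate on $X\setminus D$. If $t$ is
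a local parameter at $x_i$, the form becomes
$\langle1,\dots,1,t^{e_i}\rangle$ over $k((t))$.

On the formal neighbourhood of $x_i$ in $\cX$, let $V_i$ be the orthogonal sum of
\begin{itemize}
\item $\nu_i(0)$ copies of $\cO$, with the form $(u,v)\mapsto uv$;
\item $e_i$ copies of $\cO(\frac12x_i)$, with the form $(u,v)\mapsto tuv$;
\item $\nu_i(w)$ hyperbolic planes $\cO(wx_i)\oplus\cO(-wx_i)$, for each
$0<w<\frac12$.
\end{itemize}
Then $V_i$ is nondegenerate and has the required rank and multiplicities. Over
$k((t))$ both $\langle1,1\rangle$ and $\langle t,t\rangle$ are hyperbolic, since
$-1$ is a square. Hence $V_i$ also becomes $\langle1,\dots,1,t^{e_i}\rangle$
there, and we obtain $V$ by gluing the $V_i$ to $V_0|_{X\setminus D}$.
\end{proof}

Suppose that $\epsilon$ is even, and give $k^\epsilon$ the standard form defining
$G(\epsilon)$. The bundle $V\otimes k^\epsilon$ has trivial determinant, because
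$(\det V)^{\otimes2}$ is trivial. With the product form, it is therefore a point
of $\Bun_G$. The action on the second factor gives
\begin{equation}\label{eq-aut}
-1\in G(\epsilon)\subset\Aut(V\otimes k^\epsilon).
\end{equation}

\section{Twisted Sheaves}\label{sec-twisted}

Let $\cB$ be a component of $\Bun_G$. The automorphism $-1$ of $G$-bundles acts
on every coherent sheaf on an open substack of $\cB$, and splits it into two
eigensheaves. The sheaf is \emph{twisted} if $-1$ acts as $-\mathrm{Id}$.

Over a field, the index of a gerbe divides a positive integer $\rho$ exactly when
the gerbe has a twisted sheaf of rank $\rho$ \cite[Proposition 3.1.2.1]{Li08}.
Spreading out from the generic point, we find that
\begin{equation}\label{eq-index}
\ind(\cB)\mid\rho\quad\Longleftrightarrow\quad
\begin{array}{l}
\text{some nonempty open substack of $\cB$ carries}\\
\text{a twisted sheaf of generic rank $\rho$.}
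\end{array}
\end{equation}
The upper bound follows by the argument of \cite[Proposition 3.4]{BCD10}.

\begin{prop}\label{prop-upper}
The number $\ind(\cB)$ divides $2^\alpha$.
\end{prop}

\begin{proof}
The restriction of $\cE$ to a point of $X\setminus D$ is a twisted sheaf of rank
$2n$. The $\mu_N$-eigensheaves of its restriction to $x_i$ are twisted, of ranks
$m_i(w)$. The zeroth and first direct images of $\cE$ on $\cB$ are twisted, and
their generic ranks differ by $d+2n(1-g)$. So $\ind(\cB)$ divides $\epsilon$, by
\eqref{eq-index}. Finally, a Brauer class killed by $2$ has index a power of $2$.
\end{proof}

The lower bound comes from any one point of $\cB$.

\begin{prop}\label{prop-lower}
Let $E\in\cB(k)$, and let $H\subset\Aut(E)$ be a closed subgroup containing $-1$.
There are finitely many odd representations $W_j$ of $H$ such that
\[
\ind(\cB)=\sum_j(-1)^j\dim W_j .
\]
\end{prop}

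\begin{proof}
By \eqref{eq-index} there is a twisted sheaf of generic rank $\ind(\cB)$ on a
nonempty quasi-compact open substack of $\cB$. Enlarge this substack to a
quasi-compact open substack $\cU$ containing $E$. A coherent sheaf on an open
part of a noetherian stack extends to a coherent sheaf on the whole stack
\cite[Corollaire 15.5]{LMB00}. Taking the $(-1)$-eigensheaf of an extension, we
get a twisted sheaf $\cF$ on $\cU$ of generic rank $\ind(\cB)$.

The point $E$ defines a morphism $\iota:BH\to\cU$. The derived pullbacks
$W_j=L_j\iota^*\cF$ are coherent sheaves on $BH$, that is, representations of
$H$. The element $-1$ acts on $W_j$ by $L_j\iota^*(-\mathrm{Id}_\cF)=-\mathrm{Id}$,
so $W_j$ is odd.

To compute the dimensions, choose a smooth morphism from a scheme $S$ to $\cU$
and a point $y\in S(k)$ lying over $E$. Let $R=\cO_{S,y}$, and let $\cF_y$ be the
stalk at $y$ of the pullback of $\cF$. By flatness, the $R$-module $\cF_y$ has
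generic rank $\ind(\cB)$, and the vector space underlying $W_j$ is
$\Tor_j^R(\cF_y,k)$. Since $\cB$ is smooth, $R$ is regular, so $\cF_y$ has a
finite free resolution $F_\bullet$. Tensoring $F_\bullet$ with $k$ and with the
fraction field of $R$ gives
\[
\sum_j(-1)^j\dim W_j=\sum_j(-1)^j\rk F_j=\ind(\cB).\qedhere
\]
\end{proof}

\section{Odd Representations}\label{sec-odd}

\begin{lem}\label{lem-odd}
Let $H$ be $\Sp(2m)$ with $m\geq1$, or $\SO(2m)$ with $m\geq2$. If $W$ is an odd
representation of $H$, then $2m$ divides an odd multiple of $\dim W$.
\end{lem}

\begin{proof}
Let $\GL(m)\subset H$ be the subgroup preserving each of two complementary
maximal isotropic subspaces. Its scalar $-1$ is the element $-1$ of $H$.
Decompose $W=\bigoplus_jW^{(j)}$, where a scalar $\lambda\in\GL(m)$ acts on
$W^{(j)}$ by $\lambda^j$. Only odd $j$ occur, since $W$ is odd.

The group $\GL(m)$ preserves $W^{(j)}$, and acts on its top exterior power by
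$\det^{a_j}$ for some integer $a_j$. Evaluating on scalars gives
\[
j\dim W^{(j)}=ma_j .
\]
The group $H$ is connected and semisimple, so it acts trivially on the top
exterior power of $W$. Hence $\sum_ja_j=0$. Let $J$ be the product of the $j$
which occur. Then $J$ is odd, and
\[
J\dim W=m\sum_j\frac Jj\,a_j\equiv m\sum_ja_j=0\pmod{2m}.\qedhere
\]
\end{proof}

\section{The Main Result}\label{sec-main}

\begin{thm}\label{thm-main}
Assume that $\epsilon=2^\alpha s$ is even, and that $\epsilon\geq4$ if
$G=\SO(2n)$. Then the canonical gerbe $\Bun_G^{\rm rs}\to M_G^{\rm rs}$ has index
$2^\alpha$. More precisely:
\begin{enumerate}
\item If $G=\Sp(2n)$, then $M_G^{\rm rs}$ is irreducible, and the index over its
function field is $2^\alpha$.
\item If $G=\SO(2n)$, then $\ind(\cB)$ divides $2^\alpha$ for every component
$\cB$. Equality holds whenever $\cB$ contains a bundle of the form
$V\otimes k^\epsilon$, and such a component exists.
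\end{enumerate}
\end{thm}

\begin{proof}
Every $\ind(\cB)$ divides $2^\alpha$, by Proposition \ref{prop-upper}. By
Proposition \ref{prop-V}, some component contains a bundle $V\otimes k^\epsilon$.
Let $\cB$ be any such component. By \eqref{eq-aut} and Proposition
\ref{prop-lower}, $\ind(\cB)$ is an alternating sum of dimensions of odd
representations of $G(\epsilon)$. Each of these dimensions is divisible by
$2^\alpha$, by Lemma \ref{lem-odd}. Hence $\ind(\cB)=2^\alpha$. In the symplectic
case $\cB$ is the only component, by Proposition \ref{prop-components}.
\end{proof}

In particular, the period on these components is $2$.

\begin{rem}\label{rem-components}
In \cite{BCD10} the moduli space is treated as irreducible, and the lower bound
is proved near a bundle $V\otimes k^\epsilon$. So Theorem \ref{thm-main} applies
to the component considered there. The lower bound does not hold on all
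orthogonal components, as the following example shows.

Take $D=\emptyset$, so that $\epsilon=2n$. Let $\kappa$ be a theta
characteristic, let $L$ be a line bundle of degree one, and let $\cB$ be the
component containing $E=L\oplus L^{-1}\oplus\cO_X^{\oplus(2n-2)}$. By Serre
duality,
\[
h^0(E\otimes\kappa)\equiv\chi(L\otimes\kappa)=1\pmod 2 .
\]
For bundles with a nondegenerate quadratic form valued in the canonical bundle,
the parity of $h^0$ is constant in connected families \cite{Mu71}. So the direct
image of $\cE\otimes\kappa$ on $\cB$ is a twisted sheaf of odd generic rank, and
$\ind(\cB)=1$. For $D=\emptyset$, the period on every component is determined in
\cite{BH12}.
\end{rem}

\appendix

\section{The Components of the Moduli Stack}

The two lemmas below prove Proposition \ref{prop-components}. The first is the
usual dimension count; compare \cite[Lemma 2.1]{BH12}.

\begin{lem}
The bundle $E$ at the geometric generic point of a component $\cB$ of $\Bun_G$ is
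regularly stable.
\end{lem}

\begin{proof}
It suffices to show that $E$ is stable as a vector bundle on $\cX$. Indeed, $E$
is then stable as a $G$-bundle and has only scalar endomorphisms, of which only
$\pm1$ preserve the form.

Suppose that $F$ is a nonzero proper subbundle with $\deg F\geq0$, and put
$I=F\cap F^\perp$. Since $F^\perp\cong(E/F)^\vee$, we have $\deg F^\perp=\deg F$.
Likewise $\deg I^\perp=\deg I$. The injection $(F\oplus F^\perp)/I\to I^\perp$ is
generically an isomorphism, so $\deg I\geq\deg F\geq0$. If $I\neq0$, replace $F$
by $I$. If $I=0$, then $\deg F=0$ and $E=F\oplus F^\perp$. We may thus assume
that $F$ is isotropic or an orthogonal direct summand.

In either case $F$ defines a reduction $E_P$ of $E$ to the stabilizer
$P\subset G$ of a subspace of $k^{2n}$. Put $Q=\ad E/\ad E_P$. If $F$ is a
summand, then $Q\cong F^\vee\otimes F^\perp$. If $F$ is isotropic, then $Q$ is an
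extension of $\mathrm{Sym}^2F^\vee$ (symplectic case) or $\bigwedge^2F^\vee$
(orthogonal case) by $F^\vee\otimes(F^\perp/F)$. In all cases $\deg Q\leq0$.
Also $Q\neq0$, since $G\neq\SO(2)$. As $g\geq2$, inequality \eqref{eq-rr} gives
$\chi(Q)<0$. So the component of $\cM_P$ containing $E_P$ has dimension
\[
-\chi(\ad E_P)=-\chi(\ad E)+\chi(Q)<\dim\cB .
\]
But this component dominates $\cB$ under the representable morphism
$\cM_P\to\cM_G$, which is a contradiction.
\end{proof}

The second lemma is the usual regluing argument; see \cite[Theorem 2]{He10} for a
much more general statement.

\begin{lem}
If $G=\Sp(2n)$, then $\Bun_G$ is connected.
\end{lem}

\begin{proof}
Let $E,E'\in\Bun_G(k)$. They are isomorphic over some dense open subset
$U\subset X\setminus D$, because a symplectic space over $k(X)$ is determined by
its dimension. They are also isomorphic over the formal neighbourhood in $\cX$ of
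each point $x\in X\setminus U$. Indeed, their fibres at $x$ are isomorphic
symplectic representations of the stabilizer of $x$, as the multiplicities agree.
Such an isomorphism lifts to the formal neighbourhood, since $G$ is smooth and
the stabilizer is linearly reductive.

Hence $E'$ is obtained from $E$ by changing the gluing at each $x\in X\setminus U$
by an element $h_x\in\Sp(2n,k((t)))$. Write each $h_x$ as a product of
transvections $v\mapsto v+c\,\omega(v,u)u$, where $\omega$ is the symplectic
form, and replace every coefficient $c$ by $\lambda c$. Formal gluing \cite{BL95}
then gives a family of $G$-bundles of the fixed type over
$\operatorname{Spec}k[\lambda]$, with fibre $E$ at $\lambda=0$ and fibre $E'$ at
$\lambda=1$.
\end{proof}

\end{document}
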